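\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cf}{{\rm cf}}
\newcommand{\V}{{\rm V}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\bd}{\text{-bd}}
\newcommand{\rest}{\upharpoonright}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\lh}{lh}

\newcommand{\pf}{\par\noindent\emph{Proof}. \newline}
\newcommand{\qedref}[1]{\par\hfill$\square_{\ref{#1}}$\par\medskip}

\title{Magidor cardinals and extendibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

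\begin{document}

\begin{abstract}
We prove in ZFC that a cardinal $\lambda$ of countable cofinality is a Magidor cardinal whenever some cardinal is extendible in $\V_\lambda$. We also show that this is sharp. Every model of GCH has a class generic extension, with the same cofinalities and preserving supercompact and extendible cardinals, in which there are no other Magidor cardinals. In particular, a proper class of supercompact cardinals is consistent with the non-existence of Magidor cardinals, while a single extendible cardinal is not.
\end{abstract}

\maketitle

\section{Introduction}

Partition relations with an infinite exponent tend to conflict with the axiom of choice. Erd\H{o}s and Hajnal \cite{EH} proved that $\lambda\nrightarrow[\lambda]^\omega_\lambda$ for every infinite cardinal $\lambda$, and Kunen \cite{Ku} deduced that there is no non-trivial elementary embedding of $\V_{\lambda+2}$ into itself. When $\cf(\lambda)=\omega$, the coloring in Kunen's argument is applied to cofinal subsets of $\lambda$. Magidor asked whether bounded sets would suffice (see \cite[Question 24.1]{Ka}). Garti and Hayut \cite{GH} named the counterexamples after him.

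\begin{definition}
\label{defmag} Magidor cardinals. \newline
Suppose that $\lambda>\cf(\lambda)=\omega$, and let $[A]^{\aleph_0\bd}$ be the family of countably infinite subsets of $A$ which are bounded in $\lambda$.
\begin{enumerate}
\item[$(\aleph)$] $\lambda\rightarrow[\lambda]^{\aleph_0\bd}_\alpha$ means that for every $c:[\lambda]^{\aleph_0\bd}\rightarrow\alpha$ there is $A\in[\lambda]^\lambda$ with $c''[A]^{\aleph_0\bd}\neq\alpha$.
\item[$(\beth)$] $\lambda$ is Magidor if $\lambda\rightarrow[\lambda]^{\aleph_0\bd}_\lambda$. In this case $\alpha_M(\lambda)$ is the least $\alpha$ such that $\lambda\rightarrow[\lambda]^{\aleph_0\bd}_\alpha$.
\end{enumerate}
\end{definition}

The known examples in ZFC come from the top of the large cardinal hierarchy. Magidor noticed that the axiom I1 yields such a cardinal, and Shioya \cite{Sh} showed that I2 is enough. In the opposite direction, the main results of \cite{GH} say that there may be no Magidor cardinals in the presence of a $1$-extendible cardinal, and that an $\omega$-limit of supercompact cardinals may fail to be Magidor. The whole range between these hypotheses and I2 was left open. For later work on Magidor cardinals see \cite{GHS}, \cite{GH2}, \cite{BG} and \cite{Ga}. We are not aware of any subsequent narrowing of this gap.

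In this paper we close the gap. The dividing line is a local form of extendibility, which lies far below the rank-into-rank axioms.

\begin{definition}
\label{defext} Extendibility in $\V_\lambda$. \newline
Let $\lambda$ be a limit ordinal and let $\kappa<\eta<\lambda$.
\begin{enumerate}
\item[$(\aleph)$] $\kappa$ is $\eta$-extendible in $\V_\lambda$ if there are $\eta'<\lambda$ and an elementary embedding $j:\V_\eta\rightarrow\V_{\eta'}$ with $\crit(j)=\kappa$ and $j(\kappa)>\eta$.
\item[$(\beth)$] $\kappa$ is extendible in $\V_\lambda$ if this holds for every $\eta\in(\kappa,\lambda)$.
\end{enumerate}
\end{definition}

Write $[A]^{<\kappa\bd}$ for the family of subsets of $A$ which are bounded in $\lambda$ and have size less than $\kappa$. Our first result is a theorem of ZFC.

\begin{theorem}
\label{thma} Extendibility implies Magidority. \newline
Suppose that $\lambda>\cf(\lambda)=\omega$ and that $\kappa$ is extendible in $\V_\lambda$. Then for every $\rho<\lambda$ and every $c:[\lambda]^{<\kappa\bd}\rightarrow\rho$ there is $A\in[\lambda]^\lambda$ such that
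$$|c''[A]^{<\kappa\bd}|\leq 2^\kappa.$$
In particular, $\lambda$ is a Magidor cardinal and $\alpha_M(\lambda)\leq(2^\kappa)^+$.
\end{theorem}

The second result shows that neither the hypothesis nor the bound $2^\kappa$ can be improved.

\begin{theorem}
\label{thmb} A model with no other Magidor cardinals. \newline
Assume GCH. There is a class forcing $\PP$ which preserves ZFC, GCH, cofinalities, supercompact cardinals and extendible cardinals, such that if $G\subseteq\PP$ is generic and $\lambda>\cf(\lambda)=\omega$ then the following are equivalent:
\begin{enumerate}
\item[$(a)$] $\lambda$ is a Magidor cardinal in $\V[G]$.
\item[$(b)$] In $\V$, some cardinal is extendible in $\V_\lambda$.
\item[$(c)$] In $\V[G]$, some cardinal is extendible in $\V_\lambda$.
\end{enumerate}
Moreover, if $\kappa$ is the least witness to $(b)$ then $\alpha_M(\lambda)=\kappa^{++}$ in $\V[G]$.
\end{theorem}

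These theorems answer several questions from the last section of \cite{GH}. A proper class of supercompact cardinals is consistent with the absence of Magidor cardinals. Every I3 cardinal is Magidor, and so is every $\omega$-limit of extendible (in particular, of superhuge) cardinals. The first Magidor cardinal is never I2; it lies below the first huge cardinal. See Corollaries \ref{corzfc} and \ref{corsc}. We do not determine the consistency strength of a Magidor cardinal, for which Theorem \ref{thma} gives only an upper bound.

A few words on the sources of the methods. The counting argument in Lemma \ref{count} is adapted from Hayut's derivation of Chang's conjecture from a subcompact cardinal \cite{Ha}. The passage from the finite levels to $\lambda$ follows the pattern of Prikry's theorem that an $\omega$-limit of measurable cardinals is Rowbottom \cite{Pr} (see also \cite{BG}), except that our ultrafilters live on families of homogeneous sets. The forcing adds a weakening of the quilshon principle of \cite{GH}, and the way in which this principle produces a coloring is taken from there. The policy of forcing a principle wherever the large cardinals of the ground model permit it was used for squares by Brooke-Taylor and Friedman \cite{BF}.

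Our notation is standard. All elementary embeddings are non-trivial. We put $S^\tau_\omega=\{\gamma<\tau:\cf(\gamma)=\omega\}$, and $\lh(p)$ is the length of a sequence $p$. As in \cite{GH}, $p\leq q$ means that $q$ is the stronger condition. We refer to \cite{Ka} for large cardinals and to \cite{Cu} for iterated forcing.

\section{Magidor cardinals from extendibility}

In the first two lemmas we fix cardinals $\kappa\leq\delta$ and an elementary embedding
$$j:\V_{\delta+\omega}\rightarrow\V_{\alpha+\omega},\qquad \crit(j)=\kappa,\qquad j(\delta)=\alpha,\qquad \mu=j(\kappa)>\delta.$$
Note that $\mu$ is inaccessible. We start with a partition relation in which the number of surviving colors depends on $\kappa$ alone.

\begin{lemma}
\label{count} Few colors. \newline
For every $\chi<\mu$ and every $c:[\alpha]^{<\kappa}\rightarrow\chi$ there is $H\in[\alpha]^\delta$ such that $|c''[H]^{<\kappa}|\leq2^\kappa$.
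\end{lemma}

\pf
Let $s=(\rho,\sigma,\chi')$ be a triple of ordinals below a cardinal $\gamma$, with $\rho$ and $\sigma$ infinite cardinals. Call a function $d:[\gamma]^{<\rho}\rightarrow\chi'$ an \emph{$s$-counterexample on $\gamma$} if there is no $H\in[\gamma]^\sigma$ for which $d''[H]^{<\rho}$ injects into $\mathcal{P}(\rho)$. This notion is absolute between $\V$ and $\V_{\gamma+\omega}$.

For each $s\in\kappa^3$ let $d_s$ be an $s$-counterexample on $\delta$ if there is one, and let $d_s=\emptyset$ otherwise. Put
$$\langle e_s:s\in\mu^3\rangle=j(\langle d_s:s\in\kappa^3\rangle).$$
Suppose that the lemma fails for $\chi$, and let $t=(\kappa,\delta,\chi)\in\mu^3$. Then there is a $t$-counterexample on $\alpha$, so by elementarity $e_t$ is one.

For $y\in[\delta]^{<\kappa}$ define $h_y:\kappa^3\rightarrow\kappa$ by $h_y(s)=d_s(y)$ if $y\in\dom(d_s)$, and $h_y(s)=0$ otherwise. Since $j(y)=j''y$ belongs to $\dom(e_t)$, we have
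$$e_t(j''y)=j(h_y)(t).$$
Let $H=j''\delta\in[\alpha]^\delta$. Every member of $[H]^{<\kappa}$ has the form $j''y$, and there are only $2^\kappa$ functions from $\kappa^3$ into $\kappa$. Hence $|e_t''[H]^{<\kappa}|\leq2^\kappa$, a contradiction.
\qedref{count}

The next lemma allows us to name the surviving colors before choosing the homogeneous set.

\begin{lemma}
\label{predict} Predicting the colors. \newline
Suppose that $|Y|<\mu$. One can assign to each $f:[\alpha]^{<\kappa}\rightarrow Y$ a set $S(f)\subseteq Y$ of size at most $2^\kappa$ so that the following holds. For every family $Z$ of fewer than $\mu$ such functions there is $H\in[\alpha]^\delta$ with $f''[H]^{<\kappa}=S(f)$ for all $f\in Z$.
\end{lemma}

\pf
Let $\mathcal{F}$ be a $\kappa$-complete filter over $\mathcal{P}(\delta)$. The set $j''\mathcal{F}$ is a subset of the $\mu$-complete filter $j(\mathcal{F})$, and its size is at most $2^{2^\delta}<\mu$. So there is $a\in\bigcap j''\mathcal{F}$, and $\{B\subseteq\mathcal{P}(\delta):a\in j(B)\}$ is a $\kappa$-complete ultrafilter extending $\mathcal{F}$. By elementarity, every $\mu$-complete filter over $\mathcal{P}(\alpha)$ extends to a $\mu$-complete ultrafilter.

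For $f:[\alpha]^{<\kappa}\rightarrow Y$ let
$$\mathcal{H}_f=\{H\in[\alpha]^\delta:|f''[H]^{<\kappa}|\leq2^\kappa\}.$$
If $\langle f_i:i<\zeta\rangle$ are such functions and $\zeta<\mu$, then $x\mapsto\langle f_i(x):i<\zeta\rangle$ takes fewer than $\mu$ values. Applying Lemma \ref{count} to this coloring we see that $\bigcap_{i<\zeta}\mathcal{H}_{f_i}\neq\emptyset$. Thus the sets $\mathcal{H}_f$ generate a proper $\mu$-complete filter. Extend it to a $\mu$-complete ultrafilter $U$.

Since $2^{|Y|}<\mu$, the map $H\mapsto f''[H]^{<\kappa}$ is constant on a set in $U$. Let $S(f)$ be the constant value. We have $|S(f)|\leq2^\kappa$ because $\mathcal{H}_f\in U$, and the last assertion follows from the completeness of $U$.
\qedref{predict}

\par\noindent\emph{Proof of Theorem \ref{thma}}. \newline
Fix $c:[\lambda]^{<\kappa\bd}\rightarrow\rho$ and a sequence $\langle\lambda_n:n\in\omega\rangle$ cofinal in $\lambda$. Let $\alpha_0=0$. Given $\alpha_n<\lambda$, choose a cardinal $\delta_n<\lambda$ above $\alpha_n,\lambda_n,\rho$ and $\kappa$. Choose also an embedding $j_n$ which witnesses that $\kappa$ is $(\delta_n+\omega)$-extendible in $\V_\lambda$, and set
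$$\mu_n=j_n(\kappa),\qquad\alpha_{n+1}=j_n(\delta_n).$$
Then $\alpha_n<\delta_n<\mu_n\leq\alpha_{n+1}<\lambda$. In particular $\lambda$ is a limit of inaccessible cardinals.

Let $Y_n$ be the set of all functions from $[\alpha_n]^{<\kappa}$ into $\rho$, so $|Y_n|<\mu_n$. With every $f\in Y_{n+1}$ we associate the coloring $f^*:[\alpha_{n+1}]^{<\kappa}\rightarrow Y_n$ given by
$$f^*(y)(x)=f(x\cup y).$$
Let $S_n$ be the assignment provided by Lemma \ref{predict} for $j_n$ and $Y_n$.

We define sets $Z^k_n\subseteq Y_n$ by recursion on $k$, simultaneously for all $n$:
$$Z^0_n=\{c\rest[\alpha_n]^{<\kappa}\},\qquad Z^{k+1}_n=Z^k_n\cup\bigcup\{S_n(f^*):f\in Z^k_{n+1}\}.$$
Let $Z_n=\bigcup_{k\in\omega}Z^k_n$. Then $|Z_n|\leq2^\kappa$, and $S_n(f^*)\subseteq Z_n$ whenever $f\in Z_{n+1}$. Since $2^\kappa<\mu_n$, Lemma \ref{predict} gives $H_n\in[\alpha_{n+1}]^{\delta_n}$ such that
\begin{equation}
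\label{eqsec}
f\in Z_{n+1}\text{ and }y\in[H_n]^{<\kappa}\quad\Longrightarrow\quad f^*(y)\in Z_n.
\end{equation}
Put $A=\bigcup_{n\in\omega}(H_n\setminus\alpha_n)$. As $|H_n\setminus\alpha_n|=\delta_n$ for every $n$, we have $|A|=\lambda$. Let $T=\{g(\emptyset):g\in Z_0\}$, a set of at most $2^\kappa$ colors.

We show by induction on $n$ that $f(x)\in T$ for all $f\in Z_n$ and all $x\in[A\cap\alpha_n]^{<\kappa}$. For $n=0$ this is the definition of $T$. Suppose that $f\in Z_{n+1}$ and $x\in[A\cap\alpha_{n+1}]^{<\kappa}$, and let $y=x\setminus\alpha_n$. Then $y\subseteq H_n$, so $f^*(y)\in Z_n$ by \eqref{eqsec}. By the induction hypothesis, $f(x)=f^*(y)(x\cap\alpha_n)\in T$.

Every $x\in[A]^{<\kappa\bd}$ is contained in some $\alpha_n$, and $c\rest[\alpha_n]^{<\kappa}\in Z_n$. Hence $c''[A]^{<\kappa\bd}\subseteq T$, as required.

Taking $\rho=(2^\kappa)^+$ we get $\lambda\rightarrow[\lambda]^{\aleph_0\bd}_\rho$. Given a coloring into $\lambda$, replace all the colors outside $\rho$ by $0$. The new coloring takes at most $2^\kappa$ values on some $A\in[\lambda]^\lambda$, so the original one omits a color on $A$. Thus $\lambda$ is Magidor.
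\qedref{thma}

Recall that $\lambda$ is I3 if it is a limit ordinal and there is an elementary embedding of $\V_\lambda$ into itself.

\begin{corollary}
\label{corzfc} Where Magidor cardinals occur.
\begin{enumerate}
\item[$(\aleph)$] If there is an extendible cardinal, then there is a closed unbounded class all of whose members of countable cofinality are Magidor.
\item[$(\beth)$] If $\kappa$ is extendible and $\lambda>\kappa$ is an $\omega$-limit of supercompact cardinals, then $\lambda$ is Magidor. In particular, every $\omega$-limit of extendible cardinals or of superhuge cardinals is Magidor.
\item[$(\gimel)$] Every I3 cardinal is Magidor.
\item[$(\daleth)$] There are Magidor cardinals below every huge cardinal, and below the critical point of every I3 embedding. In particular, the first Magidor cardinal is neither I3 nor I2.
\end{enumerate}
\end{corollary}

\pf
For $(\aleph)$, let $\kappa$ be extendible. Consider the limit cardinals above $\kappa$ which are closed under the function sending $\eta>\kappa$ to the least possible $\eta'$ in Definition \ref{defext}. They form a closed unbounded class, and $\kappa$ is extendible in $\V_\lambda$ for each of its members $\lambda$.

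For $(\beth)$, recall that $\V_\theta\prec_{\Sigma_2}\V$ when $\theta$ is supercompact \cite[\S22]{Ka}. The $\eta$-extendibility of $\kappa$ is a $\Sigma_2$ statement, so $\kappa$ is extendible in $\V_\theta$ for every supercompact $\theta>\kappa$, and therefore in $\V_\lambda$. Extendible cardinals are supercompact, and superhuge cardinals are extendible \cite{BDT}.

For $(\gimel)$, let $j:\V_\lambda\rightarrow\V_\lambda$ have critical point $\kappa$. By Kunen's theorem $\lambda=\sup_nj^n(\kappa)$. Restrictions of the powers $j^n$ show that $\kappa$ is extendible in $\V_\lambda$.

For $(\daleth)$, let $\theta$ be the huge cardinal or the critical point. Then $\theta$ is inaccessible and some cardinal is extendible in $\V_\theta$. For huge cardinals this is because $\V_\theta$ satisfies Vop\v{e}nka's principle \cite[\S24]{Ka}. For an I3 embedding it follows from the previous paragraph, since $\V_\theta\prec\V_\lambda$. Now apply $(\aleph)$ inside $\V_\theta$. Finally, I2 cardinals are I3.
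\qedref{corzfc}

\begin{remark}
\label{remzfc}
Theorem \ref{thma} bears on two more points raised in \cite{GH}.

First, its hypothesis depends only on $\V_\lambda$ and on $\cf(\lambda)$. So an I1 cardinal, or any other $\lambda$ covered by the theorem, remains Magidor after any forcing which adds no bounded subsets to $\lambda$. This includes diagonal Prikry forcing.

Second, suppose that $\kappa_n$ is the critical point of an embedding of $\V_{\lambda_n}$ into itself, where $\lambda_n$ is a limit ordinal and $\kappa_n<\kappa_{n+1}<\lambda_n<\lambda_{n+1}$ for all $n$. If $\kappa_0$ is extendible in $\V_{\lambda_n}$ then, since $\V_{\kappa_{n+1}}\prec\V_{\lambda_{n+1}}$, it is extendible in $\V_{\kappa_{n+1}}$ and hence in $\V_{\lambda_{n+1}}$. By induction, $\kappa_0$ is extendible in $\V_\lambda$ for $\lambda=\sup_n\lambda_n$. So $\lambda$ is Magidor, as Garti and Hayut suggested for interlaced sequences of I1 embeddings.
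\end{remark}

\section{Graded quilshons and Magidor cardinals}

The quilshon of \cite{GH} consists of $\delta$ disjoint sets, each of which is stationary in every ordinal of cofinality $\delta$ below $\lambda$. It cannot be forced at all cofinalities without destroying supercompactness. We shall instead let the number of sets which reflect at $\tau$ depend on the elementary embeddings that exist below $\tau$. The following lemma explains why this is enough. Its first step is a local version of a familiar argument about extendibility, cf.\ \cite[\S23]{Ka}.

\begin{lemma}
\label{bound} Bounding the critical points. \newline
Let $\lambda$ be an uncountable limit cardinal and let $\nu<\lambda$. Suppose that no $\kappa<\nu$ is extendible in $\V_\lambda$. Then there is a regular uncountable $\mu\in(\nu,\lambda)$ such that every elementary embedding $e:\V_\mu\rightarrow\V_\beta$ with $\beta<\lambda$ satisfies $\crit(e)\geq\nu$.
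\end{lemma}

\pf
We first show that if $\mu$ is regular and uncountable, $\beta<\lambda$, and $e:\V_\mu\rightarrow\V_\beta$ has critical point $\kappa$, then $\kappa$ is $\eta$-extendible in $\V_\lambda$ for every $\eta\in(\kappa,\mu)$.

Let $\kappa_0=\kappa$, and let $\kappa_{i+1}=e(\kappa_i)$ as long as $\kappa_i<\mu$. If this sequence were infinite, its supremum $\gamma<\mu$ would be fixed by $e$, and $e\rest\V_{\gamma+2}$ would contradict Kunen's theorem. So $\kappa_n<\mu\leq\kappa_{n+1}$ for some $n$. If $n=0$ then the restrictions of $e$ are as required. Suppose that $n\geq1$. We have $\V_{\kappa_0}\prec\V_{\kappa_1}$, and applying $e$ repeatedly we get
$$\V_{\kappa_0}\prec\V_{\kappa_1}\prec\dots\prec\V_{\kappa_{n+1}}.$$
For $\eta\in(\kappa,\kappa_1)$, the map $e\rest\V_\eta$ shows that $\kappa$ is $\eta$-extendible in $\V_{\kappa_2}$, and hence in $\V_{\kappa_1}$. So $\kappa$ is extendible in $\V_{\kappa_1}$, and hence in $\V_{\kappa_{n+1}}$. This suffices, since $\mu\leq\kappa_{n+1}<\lambda$.

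Now assume that the conclusion of the lemma fails. By the above, for every $\eta\in[\nu,\lambda)$ some cardinal below $\nu$ is $\eta$-extendible in $\V_\lambda$. Let $\kappa$ be the least cardinal which is $\nu$-extendible in $\V_\lambda$, as witnessed by $j_0:\V_\nu\rightarrow\V_{\nu'}$. We claim that $\kappa$ is extendible in $\V_\lambda$, which is a contradiction.

Let $\eta\in(\nu'+\omega,\lambda)$ be a limit ordinal, and let $j$ witness that some $\kappa'<\nu$ is $\eta$-extendible in $\V_\lambda$. By minimality $\kappa\leq\kappa'$, and we may assume that $\kappa<\kappa'$. For every $\gamma\in(\kappa,\kappa')$ the embedding $j_0\rest\V_\gamma$ belongs to $\V_\eta\subseteq\V_{j(\kappa')}$. Since $\V_{\kappa'}\prec\V_{j(\kappa')}$, it follows that $\kappa$ is extendible in $\V_{\kappa'}$, and therefore in $\V_{j(\kappa')}$. As $\eta<j(\kappa')<\lambda$, the cardinal $\kappa$ is $\eta$-extendible in $\V_\lambda$.
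\qedref{bound}

From now on we assume GCH in $\V$. Let $\Delta=\{\mu^{++}:\mu\text{ is an infinite cardinal}\}$. For $\delta=\mu^{++}\in\Delta$ and $\tau\geq\delta$, let $\nu(\delta,\tau)$ be the least critical point of an elementary embedding $e:\V_\mu\rightarrow\V_\beta$ with $\beta<\tau$. If there is no such embedding, let $\nu(\delta,\tau)=\mu$. \emph{The function $\nu$ is always computed in $\V$.} Observe that $\nu(\delta,\tau)\leq\mu$, and that $\nu(\delta,\tau)$ is non-increasing in $\tau$.

\begin{definition}
\label{defq} Graded quilshon. \newline
Let $p$ be a sequence of sets of ordinals.
\begin{enumerate}
\item[$(\aleph)$] Suppose that $\tau\leq\lh(p)$ and $\cf(\tau)=\delta\in\Delta$. We say that $p$ is good at $\tau$ if for every $a\subseteq\nu(\delta,\tau)$ the set
$$\{\gamma\in S^\tau_\omega:p(\gamma)\cap\nu(\delta,\tau)=a\}$$
is stationary in $\tau$. If $\cf(\tau)\notin\Delta$ then $p$ is automatically good at $\tau$.
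\item[$(\beth)$] $p$ is a graded quilshon if it is good at every $\tau\leq\lh(p)$.
\end{enumerate}
\end{definition}

If the stationarity requirement holds with some $\nu'\geq\nu(\delta,\tau)$ in place of $\nu(\delta,\tau)$, then $p$ is good at $\tau$. We record two ways of producing graded quilshons.

\begin{lemma}
\label{copy} Overwriting and copying.
\begin{enumerate}
\item[$(\aleph)$] If $p,q$ are graded quilshons and $\lh(p)\leq\lh(q)$, then $p\cup(q\rest[\lh(p),\lh(q)))$ is a graded quilshon.
\item[$(\beth)$] Let $\zeta$ be a limit ordinal and let $\langle\gamma_\xi:\xi<\zeta\rangle$ be increasing and continuous with supremum $\tau\leq\lh(p)$. Suppose that $f$ is a graded quilshon, $\lh(f)\geq\zeta$, and $p(\gamma_\xi)=f(\xi)$ for all limit $\xi<\zeta$. Then $p$ is good at $\tau$.
\end{enumerate}
\end{lemma}

\pf
Part $(\aleph)$ holds because goodness at $\tau$ depends only on a final segment of the restriction to $\tau$. For $(\beth)$, suppose that $\delta=\cf(\tau)=\cf(\zeta)$ is in $\Delta$. The map $\xi\mapsto\gamma_\xi$ carries stationary subsets of $S^\zeta_\omega$ to stationary subsets of $S^\tau_\omega$, and $\nu(\delta,\tau)\leq\nu(\delta,\zeta)$ since $\zeta\leq\tau$.
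\qedref{copy}

Let $\PP$ be the Easton support class iteration which forces at each regular uncountable $\alpha$ with the following poset $\QQ_\alpha$, as defined in $\V[G_\alpha]$. The conditions are the graded quilshons of length less than $\alpha$ whose values are bounded subsets of $\alpha$, and the order is end-extension. Let $F_\alpha$ be the union of the generic filter at stage $\alpha$.

To be specific, a condition $p\in\PP$ is a function whose domain is a set of regular uncountable cardinals, bounded in every inaccessible cardinal. Each $p(\alpha)$ is a $\PP_\alpha$-name in $H(\alpha^+)$ which is forced by the trivial condition to be in $\QQ_\alpha$.

A poset is $<\alpha$-strategically closed if for each $\sigma<\alpha$ the player who moves at even stages (including limits) can keep an increasing sequence of conditions going for $\sigma+1$ moves. We use the following standard facts, see \cite[\S7]{Cu}. They apply to $\PP$ and to its initial segments.

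\begin{fact}
\label{easton} Easton iterations. \newline
Assume GCH, and suppose that each iterand $\QQ_\alpha$ is forced to be $<\alpha$-strategically closed and of size $\alpha$. Then $|\PP_\mu|\leq\mu^+$ for every infinite cardinal $\mu$. For every regular $\rho$, the poset $\PP_{\rho+1}$ is $\rho^+$-cc and has size at most $\rho^+$, and the rest of the iteration adds no $\rho$-sequences of ordinals. The iteration preserves ZFC, GCH and cofinalities.
\end{fact}

\begin{claim}
\label{basic} The iterands. \newline
Let $\alpha$ be regular and uncountable. In $\V[G_\alpha]$:
\begin{enumerate}
\item[$(a)$] $|\QQ_\alpha|=\alpha$, and every condition has extensions of all greater lengths below $\alpha$.
\item[$(b)$] $\QQ_\alpha$ is $<\alpha$-strategically closed.
\item[$(c)$] $\QQ_\alpha$ forces that $\{\gamma\in S^\alpha_\omega:F_\alpha(\gamma)=a\}$ is stationary for every bounded $a\subseteq\alpha$, and that $F_\alpha$ is a graded quilshon of length $\alpha$.
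\end{enumerate}
The properties of $F_\alpha$ in $(c)$ persist to all the later stages and to $\V[G]$.
\end{claim}

\pf
We argue by induction on $\alpha$. By Fact \ref{easton}, $\V[G_\alpha]$ satisfies GCH and has the same cofinalities as $\V$. Moreover, for regular uncountable $\delta<\alpha$ no subsets of $\delta$ are added after stage $\delta$, so $F_\delta$ is still a graded quilshon. The same observation gives the final sentence of the claim.

For $(a)$, we show by induction on $\sigma<\alpha$ that there is a condition of length $\sigma$. At successor steps append any value. Let $\sigma$ be a limit ordinal, let $\delta=\cf(\sigma)$, and let $\langle\gamma_\xi:\xi\leq\delta\rangle$ be increasing and continuous with $\gamma_0=0$ and $\gamma_\delta=\sigma$. On each interval $(\gamma_\xi,\gamma_{\xi+1})$ let $p$ agree with some condition of length $\gamma_{\xi+1}$. Put $p(\gamma_\xi)=F_\delta(\xi)$ if $\delta>\omega$, and $p(\gamma_\xi)=\emptyset$ if $\delta=\omega$. Then $p$ is good at each $\tau\in(\gamma_\xi,\gamma_{\xi+1}]$, since it agrees with a condition on a final segment of $\tau$. It is good at $\gamma_\zeta$ for limit $\zeta\leq\delta$ by Lemma \ref{copy}$(\beth)$, or trivially if $\delta=\omega$. So $p$ is a condition. Extensions of a given condition are now supplied by Lemma \ref{copy}$(\aleph)$, and $|\QQ_\alpha|=\alpha$ by GCH.

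For $(b)$, fix $\sigma<\alpha$ and a condition $f$ of length $\sigma+1$. At her $\xi$-th turn the even player takes the union of the previous moves, whose length we call $\gamma_\xi$, and appends the value $f(\xi)$. The sequence of the $\gamma_\xi$ is increasing and continuous. By Lemma \ref{copy}$(\beth)$ the union is a condition at every limit stage.

For $(c)$, let $p$ force that $\dot C$ is a club in $\alpha$, and let $a\subseteq\alpha$ be bounded. By $(b)$ we may assume that $a\in\V[G_\alpha]$. Choose $p\leq p_0\leq p_1\leq\cdots$ so that $p_{n+1}$ forces some ordinal in $(\lh(p_n),\lh(p_{n+1}))$ into $\dot C$. The union of these conditions has length $\gamma$ of cofinality $\omega$, so it is a condition, and it forces $\gamma\in\dot C$. Append the value $a$. This proves the stationarity assertion, which implies that $F_\alpha$ is good at $\alpha$. Goodness below $\alpha$ is preserved because $\QQ_\alpha$ adds no bounded subsets to $\alpha$.
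\qedref{basic}

We shall need the homogeneity of the iteration. The argument is that of Dobrinen and Friedman \cite{DF}.

\begin{lemma}
\label{homog} Homogeneity. \newline
If some condition in $\PP_\gamma$ forces a statement with parameters from $\V$, then every condition in $\PP_\gamma$ forces it.
\end{lemma}

\pf
It suffices to find, for given $p,q\in\PP_\gamma$, conditions $p'\geq p$ and $q'\geq q$ with isomorphic cones above them. Both will have domain $D=\dom(p)\cup\dom(q)$. By recursion on $\alpha\leq\gamma$ we define $p'\rest\alpha$, $q'\rest\alpha$, and coherent domain-preserving isomorphisms $\pi_\alpha$ between the cones above them, identifying equivalent names throughout. At limit stages the earlier isomorphisms are glued together.

Suppose that $\pi_\alpha$ is given and $\alpha$ is regular and uncountable. A generic filter containing $p'\rest\alpha$ and its image under $\pi_\alpha$ generate the same model. Since $\QQ_\alpha$ is defined in this model from parameters in $\V$, the two filters yield the same poset $\QQ_\alpha$. If $\alpha\notin D$, extend $\pi_\alpha$ by translating names. If $\alpha\in D$, let $p'(\alpha)$ and $q'(\alpha)$ name extensions of $p(\alpha)$ and $q(\alpha)$ of the same length, where an undefined value is read as $\emptyset$. By Lemma \ref{copy}$(\aleph)$, replacing the initial segment $p'(\alpha)$ by $q'(\alpha)$ is an isomorphism between the corresponding cones of $\QQ_\alpha$. Combine it with the translation of names to get $\pi_{\alpha+1}$.
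\qedref{homog}

The next claim is the reason for the choice of $\Delta$ and of $\nu(\delta,\tau)$.

\begin{claim}
\label{lift} Lifting embeddings. \newline
In $\V$, let $\theta$ be regular, let $\eta>\theta^{++}$ be a limit ordinal, and let $j:\V_\eta\rightarrow\V_{\eta'}$ be elementary with $\crit(j)=\kappa$ and $j(\kappa)>\eta$. Suppose that $\kappa<\beta$ and $|\V_\beta|\leq\theta$. Then in $\V[G]$ there is an elementary embedding from $\V_\beta^{\V[G]}$ into $\V_{j(\beta)}^{\V[G]}$ which has critical point $\kappa$ and maps $\kappa$ to $j(\kappa)$.
\end{claim}

\pf
Let $\theta'=j(\theta)$. The definition of the iteration is local, so $j(\PP_{\theta+1})=\PP_{\theta'+1}$. We define a master condition $m\in\PP_{\theta'+1}$. Its domain is
$$\dom(m)=\bigcup\{\dom(j(p))\setminus j(\kappa):p\in\PP_{\theta+1}\}.$$
This is a legitimate domain, since it is a union of at most $\theta^+<j(\kappa)$ legitimate domains, all disjoint from $j(\kappa)$. For $\alpha\in\dom(m)$ consider, in $\V[G_\alpha]$, the set
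$$\mathcal{C}_\alpha=\{j(p)(\alpha)^{G_\alpha}:p\in G_{\theta+1},\ \alpha\in\dom(j(p))\}.$$
Let $m(\alpha)$ name $\bigcup\mathcal{C}_\alpha$ if this is a condition in $\QQ_\alpha$, and $\emptyset$ otherwise.

We prove by induction on $\alpha\in[j(\kappa),\theta'+1]$ that
\begin{equation}
\label{eqmaster}
p\cup(m\rest\alpha)\geq j(p)\rest\alpha\qquad\text{for all }p\in\PP_{\theta+1}.
\end{equation}
For $\alpha=j(\kappa)$ this holds since $j(p)\rest j(\kappa)=j(p\rest\kappa)=p\rest\kappa$. Limit stages are immediate, and so are coordinates outside $\dom(m)$. Suppose that \eqref{eqmaster} holds for some $\alpha\in\dom(m)$, and work in $\V[G_\alpha]$ where $m\rest\alpha\in G_\alpha$. It suffices to show that $u=\bigcup\mathcal{C}_\alpha$ is a condition.

By \eqref{eqmaster}, $j(p)\rest\alpha\in G_\alpha$ for all $p\in G_{\theta+1}$. Hence $\mathcal{C}_\alpha$ is directed, that is, it is a chain under end-extension. It has at most $\theta^+<\alpha$ members, so $\tau=\lh(u)<\alpha$. We may assume that $\mathcal{C}_\alpha$ is non-empty and has no longest member, and it remains to check that $u$ is good at $\tau$. Let $\mu$ be the least ordinal with $j(\mu)\geq\alpha$, so $\kappa\leq\mu\leq\theta$.

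\medskip
\emph{Case 1: $j(\mu)>\alpha$.} Then $\mu$ is a limit cardinal. Indeed, if $\rho<\mu\leq\rho^+$ then $j(\rho)<\alpha<j(\rho)^+$, which is impossible since $\alpha$ is a cardinal. We shall show that $\cf(\tau)\in\{\mu,\mu^+\}$. Then $\cf(\tau)\notin\Delta$ and there is nothing to check.

The value $j(p)(\alpha)$ depends only on $p\rest\mu$. So $|\mathcal{C}_\alpha|\leq|\PP_\mu|\leq\mu^+$ and $\cf(\tau)\leq\mu^+$. Suppose that $\rho=\cf(\tau)<\mu$. Choose $\rho$ conditions in $G_\mu$ which give rise to a cofinal subset of $\mathcal{C}_\alpha$. By Fact \ref{easton} they are contained in a set $Y\subseteq\PP_\mu$ which lies in $\V$ and has size at most $\rho$. Consider the conditions $p\in\PP_\mu$ such that for every $r\in Y$ and every $\gamma\in\dom(r)$ above $\rho$,
$$\gamma\in\dom(p)\quad\text{and}\quad\Vdash_{\PP_\gamma}\lh(p(\gamma))\geq\lh(r(\gamma)).$$
They form a dense set, by Claim \ref{basic}$(a)$ and because each such $\gamma$ is regular and greater than $|Y|$. Take such a $p$ in $G_\mu$. Since $j(\rho)<\alpha$, elementarity shows that $j(p)(\alpha)$ is at least as long as $j(r)(\alpha)$ whenever $r\in Y$ and the latter is defined. So $j(p)(\alpha)^{G_\alpha}$ is a longest member of $\mathcal{C}_\alpha$, a contradiction.

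\medskip
\emph{Case 2: $j(\mu)=\alpha$.} Then $\mu$ is regular and $j''G_\mu\subseteq G_\alpha$. By Silver's criterion \cite[\S9]{Cu}, $j$ lifts to
$$j^+:H(\theta^{++})[G_\mu]\rightarrow H(\theta'^{++})[G_\alpha].$$
We have $u=\bigcup_{\sigma<\mu}j^+(F_\mu\rest\sigma)$. Thus $\tau=\sup j''\mu$, $\cf(\tau)=\mu$, and $u(j(\gamma))=j^+(F_\mu(\gamma))$ for $\gamma<\mu$.

We may assume that $\mu=\rho^{++}\in\Delta$. As $\kappa\leq\mu$ is inaccessible, $\kappa\leq\rho$. We claim that $\nu(\mu,\tau)\leq\kappa$. If $\rho=\kappa$ this is clear. If $\rho>\kappa$ it is witnessed by $j\rest\V_\rho$, since $j(\rho)<\tau$. So it is enough to show that for every $a\subseteq\kappa$ there are stationarily many $\gamma\in S^\tau_\omega$ with $u(\gamma)\cap\kappa=a$.

Fix such an $a$, which belongs to $\V[G_\mu]$ because $\kappa<\mu$, and fix a club $C\subseteq\tau$. The set of limit ordinals $\gamma<\mu$ with $\sup j''\gamma\in C$ contains a club. By Claim \ref{basic} it has a member $\gamma$ of cofinality $\omega$ with $F_\mu(\gamma)=a$. Then $j(\gamma)=\sup j''\gamma\in C\cap S^\tau_\omega$, and $u(j(\gamma))\cap\kappa=j^+(a)\cap\kappa=a$.

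\medskip
This completes the proof of \eqref{eqmaster}. Hence $m$ forces that $j''G_{\theta+1}\subseteq G_{\theta'+1}$, and so that $j$ lifts to an embedding of $H(\theta^{++})[G_{\theta+1}]$ into $H(\theta'^{++})[G_{\theta'+1}]$. By Fact \ref{easton}, the rank initial segment $\V_\beta$ is the same in $\V[G_{\theta+1}]$, $\V[G_{\theta'+1}]$ and $\V[G]$, and it is an element of the domain of the lift. Likewise, $\V_{j(\beta)}$ is the same in the last two of these models. Therefore $m$ forces over $\PP_{\theta'+1}$ that there is an elementary embedding of $\V_\beta$ into $\V_{j(\beta)}$ with critical point $\kappa$, sending $\kappa$ to $j(\kappa)$. By Lemma \ref{homog} every condition forces this statement. It remains true in $\V[G]$.
\qedref{lift}

We can now put the pieces together.

\medskip
\par\noindent\emph{Proof of Theorem \ref{thmb}}. \newline
By Claim \ref{basic} and Fact \ref{easton}, $\PP$ preserves ZFC, GCH and cofinalities.

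Suppose that $\kappa$ is extendible in $\V_\lambda$ in the ground model. Given $\beta\in(\kappa,\lambda)$, apply Claim \ref{lift} with $\theta=|\V_\beta|^+$ and $\eta=\theta^{++}+\omega$. These ordinals are below $\lambda$, which is a limit of inaccessible cardinals. We conclude that $\kappa$ is still extendible in $\V_\lambda$ after forcing. So $(b)$ implies $(c)$. The same argument, with no bound $\lambda$, shows that extendible cardinals are preserved.

Let $\chi$ be supercompact in $\V$, and let $\beta'=\beth_{\beta'}>\chi$. By Magidor's theorem \cite{Ma}, for every $\eta'>\chi$ there are $\eta<\chi$ and an elementary $j:\V_\eta\rightarrow\V_{\eta'}$ which maps its critical point $\kappa$ to $\chi$. Take $\eta'=\beta'^{+++}+\omega$. Then $\beta'=j(\beta)$ for some $\beta=\beth_\beta>\kappa$, and $\eta=\beta^{+++}+\omega$. Claim \ref{lift}, with $\theta=\beta^+$, gives in $\V[G]$ an embedding $e:\V_\beta\rightarrow\V_{\beta'}$ with critical point $\kappa$ and $e(\kappa)=\chi>\beta$. The measures derived from the seeds $e''\gamma$ show that $\kappa$ is $\gamma$-supercompact for all $\gamma\in[\kappa,\beta)$. By elementarity $\chi$ is $\gamma$-supercompact for all $\gamma\in[\chi,\beta')$. Since $\beta'$ can be arbitrarily large, $\chi$ is supercompact in $\V[G]$.

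That $(c)$ implies $(a)$ is Theorem \ref{thma}, applied in $\V[G]$.

For the remaining assertions fix $\lambda>\cf(\lambda)=\omega$ and work in $\V[G]$. Define a function $c$ on $[\lambda]^{\aleph_0\bd}$ as follows. If $x$ has order type $\omega+1$ and $\beta=\max(x)$, let
$$c(x)=F_{\beta^+}(\sup(x\cap\beta)).$$
Otherwise let $c(x)=\emptyset$. Thus $c(x)$ is always a bounded subset of $\lambda$. We claim:
\begin{enumerate}
\item[$(*)$] Suppose that $\nu<\lambda$ and that, in $\V$, no $\kappa<\nu$ is extendible in $\V_\lambda$. Then for all $A\in[\lambda]^\lambda$ and $a\subseteq\nu$ there is $x\in[A]^{\aleph_0\bd}$ with $c(x)\cap\nu=a$.
\end{enumerate}
To see this, let $\mu$ be given by Lemma \ref{bound} in $\V$, and let $\delta=\mu^{++}<\lambda$. Let $\tau$ be the supremum of the first $\delta$ members of $A$. Then $\tau<\lambda$, $\cf(\tau)=\delta$, and $\nu(\delta,\tau)\geq\nu$ by the choice of $\mu$. Pick $\beta\in A\setminus\tau$. Since $F_{\beta^+}$ is good at $\tau$, there is a limit point $\gamma<\tau$ of $A$ with $\cf(\gamma)=\omega$ and $F_{\beta^+}(\gamma)\cap\nu=a$. Let $x_0\subseteq A\cap\gamma$ be cofinal in $\gamma$ of order type $\omega$. Then $x=x_0\cup\{\beta\}$ is as required.

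If $(b)$ fails then $(*)$ applies to every $\nu<\lambda$. Color $x$ by $\min(c(x))$, or by $0$ if $c(x)=\emptyset$. Taking $\nu=\xi+1$ and $a=\{\xi\}$ in $(*)$, we see that every color $\xi<\lambda$ occurs on every $A\in[\lambda]^\lambda$. So $\lambda$ is not Magidor, and hence $(a)$ implies $(b)$.

Finally, let $\kappa$ be the least witness to $(b)$. By $(*)$ with $\nu=\kappa$, the coloring $x\mapsto c(x)\cap\kappa$ takes all its $2^\kappa=\kappa^+$ possible values on every $A\in[\lambda]^\lambda$. So $\alpha_M(\lambda)\geq\kappa^{++}$. Since $\kappa$ remains extendible in $\V_\lambda$, the reverse inequality follows from Theorem \ref{thma}.
\qedref{thmb}

\begin{corollary}
\label{corsc} Supercompactness without Magidor cardinals. \newline
If the existence of a proper class of supercompact cardinals is consistent, then it is consistent with the non-existence of Magidor cardinals. The same holds for the existence of one supercompact cardinal.
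\end{corollary}

\pf
We may assume GCH, since it can be forced while preserving all supercompact cardinals \cite{Me}. Call $(\kappa,\lambda)$ a pair if $\lambda>\cf(\lambda)=\omega$ and $\kappa$ is extendible in $\V_\lambda$. If there are no pairs, apply Theorem \ref{thmb}.

Otherwise, take a pair with $\kappa$ minimal. Then $\V_\kappa$ is a model of ZFC and GCH with no pairs. Let $j$ witness that $\kappa$ is $(\kappa+\omega)$-extendible in $\V_\lambda$. The cardinal $\kappa$ is $\gamma$-supercompact for all $\gamma\in[\kappa,\lambda)$, so it is supercompact in $\V_{j(\kappa)}$. Since $\V_\kappa\prec\V_{j(\kappa)}$, there is a proper class of supercompact cardinals in $\V_\kappa$. Apply Theorem \ref{thmb} over this model.
\qedref{corsc}

By Corollary \ref{corzfc}$(\aleph)$, supercompactness cannot be replaced here by extendibility.

\section{Open problems}

Theorems \ref{thma} and \ref{thmb} determine which large cardinals imply Magidority. They leave open the possibility of creating a Magidor cardinal by forcing, starting from a weaker hypothesis.

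\begin{question}
\label{qstrength} Is the existence of a Magidor cardinal consistent relative to the existence of a proper class of supercompact cardinals?
\end{question}

Every Magidor cardinal produced by Theorem \ref{thma} is a limit of inaccessible cardinals. The proof, however, uses only the prediction property of Lemma \ref{predict}, with a fixed bound on the number of colors, along a sequence of cardinals converging to $\lambda$. This suggests an approach to the question, raised in \cite{GH}, of whether $\aleph_\omega$ can be Magidor.

\begin{question}
\label{qsmall} Can the conclusion of Lemma \ref{predict} hold, with countable exponent and a fixed bound in place of $2^\kappa$, at cardinals $\delta<\alpha<\aleph_\omega$ with $\delta$ and $|Y|$ arbitrarily large below $\aleph_\omega$?
\end{question}

Lastly, recall from \cite{GH} that $\lambda$ is strongly Magidor if for every $\beta<\lambda$ the defining relation holds for bounded sets of order type less than $\beta$. By Theorem \ref{thma}, this is the case when $\cf(\lambda)=\omega$ and unboundedly many cardinals are extendible in $\V_\lambda$.

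\begin{question}
\label{qstrong} Is there a model with a proper class of extendible cardinals in which these are the only strongly Magidor cardinals?
\end{question}

\end{document}
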